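# Two ellipsoids minus a ball: a short proof that generalized intersection bodies are not equivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** E. Milman proved that for $2\le k\le n-2$ there is a smooth body of revolution in $\mathbb R^n$ that is a $k$-intersection body but not a $k$-Busemann–Petty body. We give a one-page proof from the definitions. The body is a signed radial sum of two ellipsoids and a ball, and a single quartic polynomial separates it from the Busemann–Petty class. The same example works for non-integer exponents.

## 1. Introduction

A *star body* $K\subset\mathbb R^n$ is given by an even, positive, continuous radial function $\rho_K$ on $S^{n-1}$. Let $\sigma$ be the uniform probability measure on $S^{n-1}$, and let $G(n,j)$ be the Grassmannian of $j$-dimensional subspaces. For $E\in G(n,j)$, let $R_jf(E)$ be the mean of $f$ over $S^{n-1}\cap E$. In polar coordinates,
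$$
\operatorname{vol}_j(K\cap E)=\kappa_j\,R_j(\rho_K^j)(E), \tag{1}
$$
where $\kappa_j$ is the volume of the unit ball of $\mathbb R^j$. **Throughout, $m=n-k$.**

Lutwak's intersection bodies [4] have two standard generalizations.

* **Koldobsky [2].** A star body $K$ is the *$k$-intersection body of* a star body $L$ if
$$\operatorname{vol}_k(K\cap H^\perp)=\operatorname{vol}_m(L\cap H)\qquad\text{for all }H\in G(n,m).$$
The class $\mathcal I_k^n$ is the closure of the set of such $K$ under uniform convergence of radial functions.

* **Zhang [8].** A star body $K$ is a *$k$-Busemann–Petty body*, written $K\in\mathcal{BP}_k^n$, if there is a non-negative measure $\mu$ on $G(n,m)$ with
$$
\int f\rho_K^k\,d\sigma=\int R_mf\,d\mu\qquad\text{for all }f\in C(S^{n-1}). \tag{2}
$$

### Previous results

Koldobsky [2] proved that $\mathcal{BP}_k^n\subset\mathcal I_k^n$ and asked whether equality holds, as it does for $k=1$ and $k=n-1$. Milman studied both classes in [5] and answered the question in [6].

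**Milman's theorem** [6, Theorem 1.1]. *Let $n\ge4$ and $2\le k\le n-2$. There is an infinitely smooth, origin-symmetric body of revolution in $\mathcal I_k^n\setminus\mathcal{BP}_k^n$.*

The only earlier proof I know is the one in [6]. It derives integral formulas for the Radon transform and its dual on functions of revolution. It then constructs a function on the Grassmannian that is somewhere negative but has two positive dual transforms. Membership in $\mathcal I_k^n$ comes from Koldobsky's characterization by positive definite distributions [2] and a Fourier–Radon identity from [5]. The function witnessing non-membership in $\mathcal{BP}_k^n$ comes from the Weierstrass approximation theorem.

Koldobsky's question was motivated by the lower-dimensional Busemann–Petty problem. A solution of its remaining cases appears in a recent preprint of Lin, Liu and Xiong [3]. That work concerns convex bodies and does not reprove Milman's theorem.

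### What is new

Write $u=\theta_n$ for the last coordinate of $\theta\in S^{n-1}$. For $a>0$, the ellipsoid
$$\mathcal E_a=\{x:\ x_1^2+\dots+x_{n-1}^2+a^2x_n^2\le1\}$$
has radial function
$$r_a=(1-u^2+a^2u^2)^{-1/2}.$$
For $0<\varepsilon<1$ and $j>0$, define $K_j$ by
$$
\boxed{\ \rho_{K_j}^{\,j}=r_\varepsilon^{\,j}+\varepsilon^{-1}r_{1/\varepsilon}^{\,j}-1.\ } \tag{3}
$$
Thus $K_j$ is a long ellipsoid, plus a flat ellipsoid, minus the unit ball. Since $r_\varepsilon\ge1$, the right side of (3) is strictly positive. It is also a real-analytic function of $u^2$. So $K_j$ is an origin-symmetric star body of revolution with a real-analytic, hence infinitely smooth, radial function.

**Theorem 1.** *Let $n\ge4$ and $2\le k\le n-2$.*

*(a) For every $\varepsilon\in(0,1)$, the body $K_k$ is the $k$-intersection body of a dilate of $K_m$. In particular, $K_k\in\mathcal I_k^n$.*

*(b) For all sufficiently small $\varepsilon$, we have $K_k\notin\mathcal{BP}_k^n$.*

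This gives Milman's theorem in full. The proof, in Section 2, uses no Fourier analysis, no formula for the dual Radon transform, no approximation or separation theorem, and no earlier result about either class. The choice of bodies of revolution follows [6], where it is credited to Koldobsky. Testing against a function with non-negative Radon transform is the standard idea of [4, 8]. The new ingredients are the body (3) and the particular test function.

Sections 3 and 4 are supplements and are not needed for Theorem 1. Section 3 proves the two reformulations in [6, Theorems 1.2 and 1.3] with explicit functions; the second was obtained non-constructively in [6]. Section 4 proves the extension to non-integer $k$ that was anticipated, without proof, at the end of [6].

## 2. Proof of Theorem 1

For $E\in G(n,j)$, put $s=s(E)=|P_Ee_n|^2\in[0,1]$, where $P_E$ is the orthogonal projection onto $E$. Then $s(E^\perp)=1-s(E)$. Choose orthonormal coordinates $y_1,\dots,y_j$ on $E$ in which $P_Ee_n=(\sqrt s,0,\dots,0)$. Then
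$$
x_n=\sqrt s\,y_1\qquad\text{on }E. \tag{4}
$$

**Proof of (a).** By (4), the section $\mathcal E_a\cap E$ is the ellipsoid $|y|^2+(a^2-1)s\,y_1^2\le1$. Its volume is $\kappa_j(1-s+a^2s)^{-1/2}$. Since (1) is linear in $\rho_K^j$, definition (3) gives
$$
\frac{\operatorname{vol}_j(K_j\cap E)}{\kappa_j}
=\frac1{\sqrt{1-s+\varepsilon^2s}}+\frac1{\sqrt{s+\varepsilon^2(1-s)}}-1 .
$$
The right side does not depend on $j$ and is unchanged by $s\mapsto1-s$. Hence
$$
\frac{\operatorname{vol}_k(K_k\cap H^\perp)}{\kappa_k}=\frac{\operatorname{vol}_m(K_m\cap H)}{\kappa_m}
\qquad\text{for all }H\in G(n,m).
$$
So $K_k$ is the $k$-intersection body of $(\kappa_k/\kappa_m)^{1/m}K_m$.

**Proof of (b).** Recall that a coordinate of a uniform point on $S^{j-1}$, $j\ge2$, has density $c_j(1-t^2)^{(j-3)/2}$ on $[-1,1]$, second moment $1/j$, and fourth moment $3/(j(j+2))$. Put
$$
h=3u^2-(m+2)u^4 .
$$
These moments and (4) give
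$$
R_mh=\frac3m\,s(1-s)\ge0,\qquad \int h\,d\sigma=\frac{3k}{n(n+2)}>0. \tag{5}
$$
By (2), every $K\in\mathcal{BP}_k^n$ therefore satisfies $\int h\rho_K^k\,d\sigma\ge0$. We show that $K_k$ violates this inequality for small $\varepsilon$.

*The long ellipsoid.* As $\varepsilon\downarrow0$, the function $r_\varepsilon^k$ increases to $(1-u^2)^{-k/2}$, which is $\sigma$-integrable because $m>1$. By dominated convergence,
$$
\begin{aligned}
\int h\,r_\varepsilon^k\,d\sigma\ \longrightarrow\ &c_n\int_{-1}^1\bigl(3u^2-(m+2)u^4\bigr)(1-u^2)^{(m-3)/2}\,du\\
&=c_n\Bigl[u^3(1-u^2)^{(m-1)/2}\Bigr]_{-1}^{1}=0 .
\end{aligned} \tag{6}
$$

*The flat ellipsoid.* We have $r_{1/\varepsilon}\le1$ and $|u|\,r_{1/\varepsilon}\le\varepsilon$. Since $h\le3u^2$ and $k\ge2$,
$$
\varepsilon^{-1}h\,r_{1/\varepsilon}^k\le3\varepsilon^{-1}u^2r_{1/\varepsilon}^2\le3\varepsilon . \tag{7}
$$

Combining (3) with (5), (6) and (7), we get
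$$
\limsup_{\varepsilon\to0}\int h\,\rho_{K_k}^k\,d\sigma\le-\int h\,d\sigma<0 . \tag{8}
$$
Hence $K_k\notin\mathcal{BP}_k^n$ for all sufficiently small $\varepsilon$. ∎

## 3. Supplement: the Radon-transform formulations

Let $\eta$ denote the invariant probability measure on a Grassmannian. For a continuous function $g$ on $G(n,j)$, put $g^\perp(F)=g(F^\perp)$. Let $R_j^*g(\theta)$ be the mean of $g$ over the subspaces containing $\theta$. This is the usual dual transform:
$$
\int g\,R_jf\,d\eta=\int f\,R_j^*g\,d\sigma. \tag{9}
$$

Define a smooth, $O(n-1)$-invariant function on $G(n,m)$ by
$$
g=\frac{\varepsilon^{m-1}}{(1-s+\varepsilon^2s)^{(n-1)/2}}
+\frac{\varepsilon^{k-1}}{(s+\varepsilon^2(1-s))^{(n-1)/2}}-1 .
$$
The function $s(1-s)$ is also smooth and $O(n-1)$-invariant. It is non-negative, and by (5) it lies in the range of $R_m$.

**Corollary 2.** *Let $2\le k\le n-2$.*

*(i) For all sufficiently small $\varepsilon$,*
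$$R_m^*g>0,\qquad R_k^*(g^\perp)>0,\qquad \int g\,s(1-s)\,d\eta<0 .$$

*(ii) The function $s(1-s)$ on $G(n,m)$ is not a uniform limit of functions $R_mf_1+(R_kf_2)^\perp$ with continuous $f_1,f_2\ge0$.*

Multiplying $g$ by a large constant makes both dual transforms at least $1$, so (i) gives [6, Theorem 1.2]. Part (ii) gives [6, Theorem 1.3].

**Proof.** If $B$ has the $\mathrm{Beta}(\alpha,\beta)$ distribution and $x,y>0$, then
$$
\mathbb E\,\bigl(xB+y(1-B)\bigr)^{-\alpha-\beta}=x^{-\alpha}y^{-\beta}. \tag{10}
$$
This classical identity follows by substituting $t=xb/(xb+y(1-b))$ in $\int_0^1t^{\alpha-1}(1-t)^{\beta-1}dt$.

Let $H$ be uniform among the $m$-dimensional subspaces containing $\theta$. Then $H^\perp$ is a uniform $k$-dimensional subspace of $\theta^\perp$. The projection of $e_n$ onto $\theta^\perp$ has squared length $1-u^2$. Therefore
$$1-s(H)=(1-u^2)B,\qquad B\sim\mathrm{Beta}\Bigl(\frac k2,\frac{m-1}2\Bigr),$$
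and so $1-s+a^2s=r_a^{-2}B+a^2(1-B)$. By (10),
$$
R_m^*\Bigl[a^{m-1}(1-s+a^2s)^{-(n-1)/2}\Bigr]=r_a^k .
$$
Taking $a=\varepsilon$ and $a=1/\varepsilon$ gives $R_m^*g=\rho_{K_k}^k>0$.

The formula for $g^\perp$ is the formula for $g$ with $k$ and $m$ interchanged. Hence also $R_k^*(g^\perp)=\rho_{K_m}^m>0$. By (5), (9) and (8),
$$\int g\,s(1-s)\,d\eta=\frac m3\int h\,\rho_{K_k}^k\,d\sigma<0$$
for small $\varepsilon$. This proves (i).

By (i) and (9), the continuous functional $\varphi\mapsto\int g\varphi\,d\eta$ is non-negative on every $R_mf_1+(R_kf_2)^\perp$ with $f_1,f_2\ge0$. It is negative on $s(1-s)$. This proves (ii). ∎

## 4. Supplement: non-integer exponents

Write $\|x\|_K=|x|/\rho_K(x/|x|)$. For integer $k$, the two classes have the following descriptions.

* $K\in\mathcal I_k^n$ if and only if $\|\cdot\|_K^{-k}$ is a positive definite distribution [2].
* $K\in\mathcal{BP}_k^n$ if and only if $\rho_K^k$ is a uniform limit of finite sums of $k$-th powers of radial functions of centered ellipsoids [1].

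Milman [6, Section 5] proposed these as definitions for real $k$ and asked whether his theorem persists for non-integer $1<k<n-1$. It does, with the same body.

**Theorem 3.** *Let $n\ge3$ and let $k\in(1,n-1)$ be real. Then $\|\cdot\|_{K_k}^{-k}$ is a positive definite distribution. For all sufficiently small $\varepsilon$, the function $\rho_{K_k}^k$ is not a uniform limit of finite sums of $k$-th powers of radial functions of centered ellipsoids.*

**Proof.** For $0<k<n$, the Fourier transform of $|x|^{-k}$ is $c|\xi|^{-m}$ with $c>0$ [7, Chapter V, §1]. Put $T_a=\operatorname{diag}(1,\dots,1,a)$. By a linear change of variables, $|T_ax|^{-k}$ has Fourier transform $c\,a^{-1}|T_{1/a}\xi|^{-m}$. Hence
$$\|x\|_{K_k}^{-k}=|T_\varepsilon x|^{-k}+\varepsilon^{-1}|T_{1/\varepsilon}x|^{-k}-|x|^{-k}$$
has Fourier transform $c\|\xi\|_{K_m}^{-m}>0$. This proves the first assertion.

Keep $h=3u^2-(m+2)u^4$. The value of $\int h\,d\sigma$ in (5) and the limit (6) hold for real $m>1$. In (7), the final bound becomes $3\varepsilon^{q-1}$, where $q=\min(k,2)>1$, because
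$$u^2r_{1/\varepsilon}^k\le(|u|\,r_{1/\varepsilon})^q\le\varepsilon^q.$$
So (8) still holds. It remains to prove that
$$
\int h(\theta)\,\langle A\theta,\theta\rangle^{-k/2}\,d\sigma(\theta)\ge0 \tag{11}
$$
for every positive definite matrix $A$, since this inequality passes to sums and uniform limits.

We have $\int_0^\infty r^{m+3}e^{-r^2/2}dr=(m+2)\int_0^\infty r^{m+1}e^{-r^2/2}dr$. Polar coordinates therefore show that the integral in (11) is a positive multiple of
$$
\int_{\mathbb R^n}(3x_n^2-x_n^4)\,\langle Ax,x\rangle^{-k/2}e^{-|x|^2/2}\,dx ,
$$
which converges absolutely. Insert the identity
$$\langle Ax,x\rangle^{-k/2}=\frac{1}{2^{k/2}\Gamma(k/2)}\int_0^\infty t^{k/2-1}e^{-t\langle Ax,x\rangle/2}\,dt$$
and apply Fubini's theorem. For each $t$, the inner integral is a positive multiple of $\mathbb E(3X_n^2-X_n^4)$, where $X$ is a centered Gaussian vector with covariance $(I+tA)^{-1}$. The variance $v$ of $X_n$ lies in $(0,1]$, so this expectation equals $3v-3v^2\ge0$. This proves (11). ∎
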